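\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T^2}
\newcommand{\AK}{\overline{\mathcal O}^{\infty}(\T)}
\newcommand{\AKm}{\overline{\mathcal O_\mu}^{\infty}(\T)}
\newcommand{\X}{\mathcal X}
\newcommand{\fine}{C^\dagger(\T)}
\newcommand{\diam}{\operatorname{diam}}

\title{Short proofs for the generic action on the fine curve graph and the generalized rotation sets of Anosov--Katok torus diffeomorphisms}
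\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, elementary proofs of two theorems of Einabadi about a generic diffeomorphism in the Anosov--Katok class of the torus: its action on the fine curve graph is parabolic and non-proper, and every point-symmetric compact convex homothety type occurs among its generalized rotation sets. Both follow from one construction, a product of shears prescribed at finitely many points.
\end{abstract}

\section{Introduction}

Bowden, Hensel, and Webb \cite{BHW22} associated with each closed orientable surface of positive genus a connected Gromov hyperbolic graph on which its homeomorphisms act by isometries. For the torus $\T=\R^2/\Z^2$ it is the following one.

\begin{definition}
The \emph{fine curve graph} $\fine$ has a vertex for each non-contractible simple closed curve in $\T$. Two distinct curves are adjacent when they have at most one point in common. We write $d$ for the graph distance.
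\end{definition}

Answering questions of Guih\'eneuf and Militon \cite{GM23}, Einabadi \cite{Ein24} found torus diffeomorphisms whose orbits in this graph are unbounded and yet come back infinitely often to a bounded set. Such maps are typical in the Anosov--Katok class $\AK$ and in its conservative version $\AKm$ (see Definitions \ref{def:AK} and \ref{def:isometries}).

\begin{theoremalph}[\cite{Ein24}]\label{thm:A}
In each of $\AK$ and $\AKm$, the action of a generic element on $\fine$ is parabolic and non-proper.
\end{theoremalph}

The second theorem of \cite{Ein24} describes the large-scale shapes taken by the iterates of a fundamental domain (see Definition \ref{def:grs}).

\begin{theoremalph}[\cite{Ein24}]\label{thm:B}
In each of $\AK$ and $\AKm$, a generic element $f$ has the following property. Every point-symmetric compact convex set $K\subseteq\R^2$ with more than one point has the homothety type of a generalized rotation set of $f$.
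\end{theoremalph}

Points are left out only because generalized rotation sets have diameter $1$ by definition. The purpose of this article is to give simpler proofs of both theorems.

\subsection{Context and methods}

Let $R_\theta$ denote the translation by $\theta\in\R^2$, of the plane or of the torus.

\begin{definition}\label{def:AK}
The class $\AK$ is the $C^\infty$ closure of
\[
\{gR_\theta g^{-1}\mid g\in\mathrm{Diff}^\infty(\T),\ \theta\in\R^2\}.
\]
Requiring $g$ to preserve area gives $\AKm$. A property is \emph{generic} in one of these complete metric spaces if it holds on a countable intersection of open dense sets.
\end{definition}

From now on $\X$ stands for either class. The maps $gR_\theta g^{-1}$ above with $\theta\in\Q^2$ form a dense subset $Q\subseteq\X$, and they have finite order. Every $f\in\X$ is homotopic to the identity, so a lift $\tilde f$ to the plane commutes with integer translations. Fix $D=[0,1]^2$ and $\tilde x_0\in D$, and write $d_H$ for the Hausdorff distance.

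\begin{definition}[\cite{GM23,Ein24}]\label{def:grs}
A \emph{generalized rotation set} of $f$ is a Hausdorff limit of sets
\[
\frac{\tilde f^{n_i}(D)-\tilde f^{n_i}(\tilde x_0)}{\diam \tilde f^{n_i}(D)},
\qquad\text{where } \diam\tilde f^{n_i}(D)\to\infty .
\]
Two compact sets have the same \emph{homothety type} if one is the image of the other by a map $z\mapsto az+w$ with $a>0$.
\end{definition}

The proof of Theorem \ref{thm:A} in \cite{Ein24} rests on two substantial results: the genericity of weak spreading, due to Kocsard and Koropecki \cite{KK09}, and the characterization of elliptic torus homeomorphisms in \cite{GM23}. The proof of Theorem \ref{thm:B} there follows families of segments through a product of piecewise affine shears, estimating their slopes, lengths and density at each stage. The resulting shapes are then carried through smoothing, rescaling and conjugation. We use neither those two results nor these estimates. Instead, we derive both theorems from the next statement.

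\begin{theoremalph}\label{thm:C}
Let $(K_k)_{k\ge1}$ be any sequence of non-empty point-symmetric compact convex subsets of $\R^2$. For a generic $f\in\X$, there are infinitely many $k$ such that
\begin{equation}\label{eq:main}
d_H\big(\tilde f^n(D),K_k+w\big)<k\quad\text{for some } n\ge1 \text{ and } w\in\R^2 .
\end{equation}
\end{theoremalph}

The error in \eqref{eq:main} does not depend on the size of $K_k$. Large copies of a fixed shape give Theorem \ref{thm:B}, and very long segments of irrational slope give Theorem \ref{thm:A}.

The framework for Theorem \ref{thm:C} is approximation by conjugation \cite{AK70}, in the Baire category form of Fathi and Herman \cite{FH77} that is also used in \cite{KK09,Ein24}. From \cite{Ein24} we keep the idea of composing one shear for each side direction of a symmetric polygon. The simplification is to make every shear fix a common finite set of points modulo a lattice. The displacements of these points can then be prescribed independently and simply add up, so there is nothing to estimate. Controlling displacements through finitely many marked orbits is a familiar device for classical rotation sets; compare \cite{Kwa92}.

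That irrational directions force large distances in $\fine$ is known. This is the principle behind the non-ellipticity criteria of \cite[Section 6]{BHMMW22} and \cite{GM23}, which use branched covers. It also underlies the study of boundary points in \cite{BHW24}, whose notions of size and width and whose Target Lemma are close to our Subsection \ref{sec:thin}. We prove the form we need by a direct induction, in the spirit of the argument of Kobayashi and Luo that the curve graph has infinite diameter (see \cite{Kob88,MM99}).

\subsection{Outline}

Section \ref{sec:parabolic} deduces Theorem \ref{thm:A} from Theorem \ref{thm:C}. Section \ref{sec:shapes}, which is independent of it, proves Theorems \ref{thm:C} and \ref{thm:B}. The construction itself comes last, in Subsection \ref{sec:shears}.

\section{Parabolic and non-proper actions on the fine curve graph}\label{sec:parabolic}

\begin{definition}\label{def:isometries}
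An isometry $\varphi$ of a metric space is \emph{parabolic} if its orbits are unbounded and its asymptotic translation length $\lim_n d(x,\varphi^n(x))/n$ is zero. (This limit exists and is independent of $x$.) It is \emph{non-proper} if, for some $x$ and some infinite set $I\subseteq\mathbb N$, the set $\{\varphi^n(x)\}_{n\in I}$ is bounded.
\end{definition}

Let $\alpha$ and $\beta$ be the horizontal and the vertical circle through the origin of $\T$. They are adjacent in $\fine$.

\subsection{Long thin arcs}\label{sec:thin}

Fix orthonormal linear coordinates $(s,t)$ on $\R^2$ whose $s$-axis has irrational slope, so that $t(v)\ne0$ for all $v\in\Z^2\setminus\{0\}$. For a compact connected set $E\subseteq\R^2$, the \emph{extent} $\lambda(E)$ and the \emph{width} $\omega(E)$ are the lengths of the intervals $s(E)$ and $t(E)$. The extent of a connected finite union of such sets is at most the sum of their extents.

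We use the following standard fact \cite{Mae84}: in a closed rectangle, a path joining the left and right sides meets every path joining the top and bottom sides.

\begin{lemma}\label{lem:cross}
Let $J,J'$ be paths in $\R^2$ with $\lambda(J)\ge\lambda(J')+2$ and $\omega(J')\ge\omega(J)+2$. Then their projections to $\T$ meet.
\end{lemma}

\begin{proof}
Translate $J$ by an integer vector so that the centres of the rectangles $s(J)\times t(J)$ and $s(J')\times t(J')$ are less than $1$ apart. Then $s(J')\subseteq s(J)$ and $t(J)\subseteq t(J')$. So both paths lie in the rectangle $s(J)\times t(J')$. The path $J$ touches its left and right sides, and $J'$ touches its top and bottom sides.
\end{proof}

By an \emph{arc} of a simple closed curve $\gamma$ we mean a lift to $\R^2$ of a path that runs monotonically along $\gamma$, at most once around. An arc that goes exactly once around is a \emph{period}.

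\begin{proposition}\label{prop:thin}
For every integer $r\ge0$ and every $B>0$ there is $L(r,B)>0$ with the following property. If $d(\alpha,\gamma)\le r$, then every arc of $\gamma$ of extent at least $L(r,B)$ has width greater than $B$.
\end{proposition}

\begin{proof}
We argue by induction on $r$. The arcs of $\alpha$ have extent at most $1$, so we may take $L(0,B)=2$.

Assume the statement for $r$, fix $B$, and put $L_0=L(r,B+2)$. Only finitely many $v\in\Z^2\setminus\{0\}$ satisfy $|s(v)|\le L_0$ and $|t(v)|\le1$, and none of them has $t(v)=0$. Hence there is an integer $j\ge1$ such that
\begin{equation}\label{eq:j}
j\,|t(v)|\ge B+2\quad\text{for all } v\in\Z^2\setminus\{0\}\text{ with } |s(v)|\le L_0 .
\end{equation}

We claim that for every curve $\gamma'$ with $d(\alpha,\gamma')\le r$ there is a path $J'$, projecting into $\gamma'$, such that
\begin{equation}\label{eq:transversal}
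\lambda(J')\le jL_0\quad\text{and}\quad\omega(J')\ge B+2 .
\end{equation}
Let $P$ be a period of $\gamma'$. If $\lambda(P)\ge L_0$, take for $J'$ a subarc of extent exactly $L_0$, and apply the induction hypothesis. Otherwise, the endpoints of $P$ differ by a vector $v\in\Z^2\setminus\{0\}$ with $|s(v)|\le L_0$. Take for $J'$ the concatenation of $P,P+v,\dots,P+(j-1)v$, and apply \eqref{eq:j}. This proves the claim.

Set $L(r+1,B)=3(jL_0+2)$. This exceeds $L_0$, so we need only consider a curve $\gamma$ at distance exactly $r+1$ from $\alpha$. It is adjacent to a curve $\gamma'$ at distance $r$. Suppose that an arc $I$ of $\gamma$ has extent at least $3(jL_0+2)$ and width at most $B$. At most one interior point of $I$ projects into $\gamma'$. Cut $I$ at this point if it exists, keep a piece with at least half of the extent, and trim both of its ends slightly. We obtain an arc $J$ whose projection misses $\gamma'$, with $\lambda(J)\ge jL_0+2$ and $\omega(J)\le B$. Together with \eqref{eq:transversal}, this contradicts Lemma \ref{lem:cross}.
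\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

We first show that the orbit of $\alpha$ generically returns to a bounded set, by the recurrence argument of \cite{Ein24}. Let $\alpha'$ be a horizontal circle disjoint from $\alpha$. For each $k$, the set
\[
\{f\in\X\mid f^n(\alpha)\cap\alpha'=\varnothing\text{ for some } n\ge k\}
\]
is open, and it is dense because it contains $Q$. So a generic $f$ satisfies $d(\alpha,f^n(\alpha))\le2$ for infinitely many $n$. Its action is therefore non-proper and has asymptotic translation length zero.

It remains to show that the orbit of $\alpha$, and hence every orbit, is generically unbounded. Apply Theorem \ref{thm:C} with $K_k$ a segment of the $s$-axis of length $4L(k,2k)+2k$. For a generic $f$ and infinitely many $k$, we obtain $n$ such that
\[
\lambda\big(\tilde f^n(D)\big)\ge4L(k,2k)\quad\text{and}\quad\omega\big(\tilde f^n(D)\big)\le2k .
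\]
The extreme values of $s$ on $\tilde f^n(D)$ are attained on its boundary $\tilde f^n(\partial D)$. So the image of one of the four sides of $D$ has extent at least $L(k,2k)$ and width at most $2k$. This image is a period of $f^n(\alpha)$ or of $f^n(\beta)$. By Proposition \ref{prop:thin}, one of these two adjacent curves is at distance at least $k+1$ from $\alpha$. Hence $d(\alpha,f^n(\alpha))\ge k$. \qed

\section{Generic shapes of the iterates of a fundamental domain}\label{sec:shapes}

We now prove Theorems \ref{thm:C} and \ref{thm:B}. It is convenient to replace the image of $D$ by the set of displacement vectors, which differs from it by a bounded error and behaves well under conjugation.

\subsection{Definitions and notation}

\subsubsection{Displacement sets}

For a homeomorphism $F$ of $\R^2$ commuting with integer translations, let
\[
\Delta(F)=\{F(z)-z\mid z\in\R^2\}=\{F(z)-z\mid z\in D\}.
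\]
If $G$ is another such homeomorphism and $c=\max_z|G(z)-z|$, then
\begin{equation}\label{eq:disp}
d_H\big(F(D),\Delta(F)\big)\le\sqrt2
\quad\text{and}\quad
d_H\big(\Delta(GFG^{-1}),\Delta(F)\big)\le2c .
\end{equation}
The first inequality holds because $|z|\le\sqrt2$ on $D$. The second holds because the displacement of $GFG^{-1}$ at $G(z)$ is $G(F(z))-G(z)$, which is within $2c$ of $F(z)-z$.

\subsubsection{Rational zonogons}

Let $\mathcal Z$ be the countable set of convex polygons $Z=-Z$ with rational vertices and non-empty interior. Every non-empty compact convex set $K=-K$ is a Hausdorff limit of elements of $\mathcal Z$. If the side vectors of $Z\in\mathcal Z$ are $\pm2v_1,\dots,\pm2v_m$, then $v_i\in\Q^2\setminus\{0\}$ and
\begin{equation}\label{eq:zonogon}
Z=[-v_1,v_1]+\dots+[-v_m,v_m].
\end{equation}
Indeed, the total variation of a linear form $\ell$ around $\partial Z$ equals both $4\max_Z\ell$ and $4\sum_i|\ell(v_i)|$, so the two sides of \eqref{eq:zonogon} have the same support function.

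\subsection{The Baire argument and the proofs}

The only construction we need is the following one, which is proved in Subsection \ref{sec:shears}.

\begin{lemma}\label{lem:shears}
Let $K=-K$ be a non-empty compact convex set and let $\theta\in\Q^2$. There exist $u\in\R^2$ and a smooth area-preserving diffeomorphism $H$ of $\R^2$, commuting with $R_\theta$ and with integer translations, such that
\[
d_H\big(\Delta(HR_uH^{-1}),\,K+u\big)<1 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We may assume that each $K_k$ is centred at the origin. Let $U_k$ be the set of $f\in\X$ satisfying \eqref{eq:main}. This condition does not depend on the lift. It is open, since nearby maps have uniformly close lifts. It suffices to show that each $f_0\in Q$ lies in the closure of $U_k$ for all large $k$. Indeed, the open sets $\bigcup_{k\ge k_0}U_k$ are then dense, and their intersection over $k_0$ is the set we want.

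Write $f_0=gR_\theta g^{-1}$ with $\theta\in\Q^2$. The map $g$ is homotopic to a linear automorphism $A\in\mathrm{GL}(2,\Z)$, and $A$ preserves area. Replacing $(g,\theta)$ by $(gA^{-1},A\theta)$ leaves $f_0$ unchanged, so we may assume that a lift $G$ of $g$ commutes with integer translations. Put $c=\max_z|G(z)-z|$ and fix any $k\ge2c+3$.

Let $u$ and $H$ be given by Lemma \ref{lem:shears} for $K_k$ and $\theta$. The maps
\[
F_n=GH\,R_{\theta+u/n}\,H^{-1}G^{-1}
\]
are lifts of elements $f_n\in\X$. As $H$ commutes with $R_\theta$, we have $f_n\to f_0$ in the $C^\infty$ topology. For the infinitely many $n$ with $n\theta\in\Z^2$,
\[
F_n^{\,n}=R_{n\theta}\circ G\,(HR_uH^{-1})\,G^{-1},
\]
and so \eqref{eq:disp} gives
\[
d_H\big(F_n^{\,n}(D),\,K_k+u+n\theta\big)<\sqrt2+2c+1<k .
\]
Thus $f_n\in U_k$ for these $n$, and $f_0$ is in the closure of $U_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
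Since $\mathcal Z$ is countable, a generic $f\in\X$ satisfies the conclusion of Theorem \ref{thm:C} for all the sequences $K_k=k^2Z$ with $Z\in\mathcal Z$. Fix such an $f$.

Let $K$ be as in the statement. Translate it so that $K=-K$, and choose $Z_i\in\mathcal Z$ converging to $K$. For each $i$ there are $k_i\ge i$, $n_i\ge1$ and $w_i\in\R^2$ such that
\[
E_i=k_i^{-2}\big(\tilde f^{n_i}(D)-w_i\big)\quad\text{satisfies}\quad d_H(E_i,Z_i)<1/k_i .
\]
Hence $E_i\to K$, and $\diam\tilde f^{n_i}(D)=k_i^2\diam E_i\to\infty$. Along a subsequence, the points $a_i=k_i^{-2}(\tilde f^{n_i}(\tilde x_0)-w_i)\in E_i$ converge to a point $a$. Then
\[
\frac{\tilde f^{n_i}(D)-\tilde f^{n_i}(\tilde x_0)}{\diam\tilde f^{n_i}(D)}
=\frac{E_i-a_i}{\diam E_i}\longrightarrow\frac{K-a}{\diam K},
\]
which is a generalized rotation set with the homothety type of $K$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:shears}}\label{sec:shears}

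Choose $Z\in\mathcal Z$ with $d_H(2Z,K)<1/2$, and write it as in \eqref{eq:zonogon}. Choose finitely many points
\[
w_j=\sum_{i=1}^m c_{ij}v_i,\qquad c_{ij}\in\Q\cap[-1,1],\quad 1\le j\le N,
\]
such that every point of $2Z$ is within $1/2$ of some $2w_j$. It suffices to find $u$ and $H$, with the required regularity and commutation properties, such that
\begin{equation}\label{eq:sandwich}
\{u+2w_1,\dots,u+2w_N\}\subseteq\Delta(HR_uH^{-1})\subseteq u+2Z .
\end{equation}

Take an integer $q\ge1$ such that the lattice $\Lambda=\frac1q\Z^2$ contains $\theta$ and all the vectors $c_{ij}v_i$. For each $i$, let $\ell_i$ be a non-zero integer multiple of the linear form $\det(v_i,\cdot)$ with $\ell_i(\Lambda)\subseteq\Z$. Choose $u$ such that every $\ell_i(u)$ is irrational; this excludes only countably many lines. For each $i$, the numbers $\ell_i(pu)$ with $p\in\Z$ are then distinct modulo $1$. So there is a smooth $1$-periodic function $\phi_i:\R\to[-1,1]$ with
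\[
\phi_i\big(\ell_i(2ju)\big)=-c_{ij}
\quad\text{and}\quad
\phi_i\big(\ell_i((2j+1)u)\big)=c_{ij}
\qquad(1\le j\le N).
\]
Define
\[
S_i(z)=z+\phi_i(\ell_i(z))\,v_i
\quad\text{and}\quad
H=S_m\circ\dots\circ S_1 .
\]
As $\ell_i(v_i)=0$, each $S_i$ is a shear, hence a smooth area-preserving diffeomorphism. It commutes with the translations in $\Lambda$, which include $R_\theta$ and the integer translations. The same is therefore true of $H$.

The displacement of $HR_uH^{-1}$ at the point $H(z)$ is $H(z+u)-H(z)$. By \eqref{eq:zonogon} we have $H(z)-z\in Z$ for all $z$, so this displacement lies in $u+Z-Z=u+2Z$. This is the second inclusion in \eqref{eq:sandwich}.

On the coset $2ju+\Lambda$, the shear $S_i$ is the translation by $-c_{ij}v_i$. This vector belongs to $\Lambda$, so every $S_i$ preserves the coset, and $H$ translates it by $-w_j$. In the same way, $H$ translates $(2j+1)u+\Lambda$ by $w_j$. For $z=2ju$ we get
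\[
H(z+u)-H(z)=(z+u+w_j)-(z-w_j)=u+2w_j ,
\]
which is the first inclusion. \qed

\begin{remark}
The bound by $Z-Z$ is symmetric by its nature. The construction therefore says nothing about the question, raised in \cite{Ein24}, of whether non-symmetric generalized rotation sets occur in $\AK$.
\end{remark}

\end{document}
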